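\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Simple closed geodesics of equal length]
{Simple closed geodesics of equal length:\\ a short proof of a theorem of McShane and Parlier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McShane and Parlier showed that a generic hyperbolic surface has no two
simple closed geodesics of the same length, and that every non-constant
path in Teichm\"uller space contains a surface which has two. We give a
short proof, valid in every genus and for variable boundary lengths,
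based on one computation with $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface has \emph{simple simple length spectrum} if its
simple closed geodesics all have different lengths. Two questions about
such surfaces arise at once.

\medskip
How common are they?

\medskip
Can one travel through Teichm\"uller space without leaving them?

\medskip
McShane and Parlier answered both in \cite[Theorem 1.1]{MP}. Let $\T$ be
the Teichm\"uller space of a hyperbolic surface other than a pair of
pants, with fixed or variable boundary lengths. Let $\E\subset\T$ be the
set of surfaces on which two distinct interior simple closed geodesics
have the same length.

\begin{theorem}[McShane--Parlier]\label{thm:main}
The set $\E$ is Baire meagre, and its complement is dense.

Every non-constant path in $\T$ meets $\E$. In fact, a connected subset
of $\T\setminus\E$ has at most one point.
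\end{theorem}

Our purpose is to simplify the proof. The first statement is a quick
consequence of analyticity, and the work lies in the second. Along a path
which avoids $\E$, the order of the lengths cannot change, so it is enough
to prove the following.

\begin{theorem}\label{thm:order}
Given $M\in\T$, only finitely many surfaces in $\T$ put the lengths of the
interior simple closed geodesics in the same order as $M$. No two of these
surfaces have the same boundary lengths.
\end{theorem}

The order determines all the lengths up to a common factor $\lambda$. This
is the Dehn twist argument of \cite{MP}, which we keep. One must then
control $\lambda$ and recover the boundary lengths from the interior ones,
and this occupies the appendix of \cite{MP}. There the first problem is
treated by counting zeros of sums of hyperbolic cosines. The second is
reduced to a system of four trace equations, which is analysed in five
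cases and with resultants of degree $28$. We replace both arguments by a
single identity.

A comparison with Euclidean tori explains the idea. Let $\alpha$ and
$\beta$ meet once, and let $\beta_n$ be the result of twisting $\beta$
around $\alpha$ $n$ times. On a Euclidean torus, the quantity
\[
\ell(\beta_n)+\ell(\beta_{-n})-2n\,\ell(\alpha)
\]
tends to $0$. On a hyperbolic one-holed torus it tends to a positive limit
$f(\ell(\alpha))$, where $f$ depends only on the boundary length, and there
is a similar limit on a four-holed sphere. Now let $\alpha$ run through
longer and longer curves. The function $f$ decays exponentially at a rate
that does not depend on the metric, and this forces $\lambda=1$. Moreover
$f$ is built from a polynomial whose roots display the boundary lengths.

Closed formulas for the lengths $\ell(\beta_n)$ are classical
\cite[Section 3.3]{Bu}, \cite{Ok}. The closest earlier argument is due to
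Doan and Vo \cite[Section 3]{DV}, who show that length ratios give local
coordinates when the genus is positive and the boundary lengths are fixed.
They add the expansions for positive and negative twists on a one-holed
torus, as we do, and exclude an infinitesimal rescaling by a differential
inequality. Our contribution is to let $\alpha$ vary, which removes the
need for inequalities and also handles planar surfaces and variable
boundary lengths. The finiteness of the possible boundary traces of a
four-holed sphere also has an algebraic explanation, given by Cantat and
Loray \cite{CL}. Finally, Parlier, Vo and Xu \cite{PVX} show that the order
of lengths determines the surface uniquely if self-intersecting geodesics
are admitted. None of these results is used below.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:prelim} lists the textbook facts we need. Section
\ref{sec:twists} contains the matrix computation and the passage from
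orders to ratios. Theorem \ref{thm:order} is proved in Section
\ref{sec:prop}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be a compact connected oriented surface of genus $g$ with $m$
boundary components, where $3g-3+m\geq1$. A \emph{curve} is an isotopy
class of simple closed curves which are neither contractible nor parallel
to the boundary. We write $\ell_M(\alpha)$, or $\ell(\alpha)$, for the
length of the geodesic in the class $\alpha$ on a marked hyperbolic
surface $M$. Boundaries are geodesic, and a boundary of length $0$ is a
cusp.

To cover all conventions at once, we let the $j$th boundary length range
over an interval $I_j\subset[0,\infty)$, which may be a single point. For
any pants decomposition, the Fenchel--Nielsen lengths and twists identify
the corresponding Teichm\"uller space $\T$ with
\[
\bigl((0,\infty)\times\R\bigr)^{3g-3+m}\times I_1\times\dots\times I_m .
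\]
Length functions are continuous on this convex set and real analytic on
its relative interior. If two curves $\alpha,\beta$ intersect, the collar
lemma gives
\begin{equation}\label{eq:collar}
\sinh\frac{\ell(\alpha)}2\,\sinh\frac{\ell(\beta)}2\geq1 .
\end{equation}
These facts can be found in \cite{Ab,Bu}.

The holonomy of a closed geodesic of length $\ell$ is represented by a
matrix in $SL(2,\R)$, defined up to sign, whose trace is
$\pm2\cosh(\ell/2)$. For any $G,U\in SL(2,\R)$ one has Fricke's identity
\begin{equation}\label{eq:fricke}
\tr[G,U]=(\tr G)^2+(\tr U)^2+(\tr GU)^2-\tr G\,\tr U\,\tr GU-2 .
\end{equation}
We also need two standard sign rules \cite[Section 4]{Go}. If $G,U$
generate the holonomy of a one-holed torus, then the boundary trace
$\tr[G,U]$ is negative. If $G$, $U$ and $GU$ are the boundary holonomies of
a pair of pants, then $\tr G\,\tr U\,\tr GU$ is negative.

\section{The lengths of Dehn twists}\label{sec:twists}

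Let $\alpha$ be a curve. Include it in a pants decomposition and cut $S$
along the other curves of the decomposition. The component $W$ containing
$\alpha$ will be called a \emph{piece} for $\alpha$. It is a one-holed
torus or a four-holed sphere, and we set $k=1$ or $k=2$ accordingly.
Choose a curve $\beta$ in $W$ whose intersection number with $\alpha$ is
$k$. For $n\in\Z$, let $\beta_n$ be its image under the $n$th power of the
Dehn twist around $\alpha$.

Now fix $M\in\T$. If $k=1$, let $2a$ be the boundary length of $W$ and put
\[
p(z)=z^2+\sinh^2(a/2).
\]
If $k=2$, let $2a,2b$ be the boundary lengths of $W$ on one side of
$\alpha$, let $2c,2d$ be those on the other side, and put
\[
p(z)=\bigl(z+\cosh(a+b)\bigr)\bigl(z+\cosh(a-b)\bigr)
\bigl(z+\cosh(c+d)\bigr)\bigl(z+\cosh(c-d)\bigr).
\]
In both cases define
\[
f(t)=2\log\frac{p(\cosh(t/2))}{\sinh^{2k}(t/2)},\qquad t>0 .
\]
As $z\to\infty$, the quotient $p(z)/(z^2-1)^k$ equals
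$1+(\sigma+o(1))z^{-2/k}$ with $\sigma>0$. Indeed, $\sigma=\cosh^2(a/2)$
if $k=1$, and $\sigma$ is the sum of the four hyperbolic cosines in $p$ if
$k=2$. So $f(t)$ is asymptotic to a positive multiple of $e^{-t/k}$, and
\begin{equation}\label{eq:decay}
\lim_{t\to\infty}\frac{\log f(t)}{t}=-\frac1k .
\end{equation}

\begin{lemma}\label{lem:twist}
The two limits
\[
u_\pm=\lim_{n\to+\infty}\bigl(\ell(\beta_{\pm n})-kn\,\ell(\alpha)\bigr)
\]
exist and are finite, and $u_++u_-=f(\ell(\alpha))$. A Fenchel--Nielsen
twist of length $s$ along $\alpha$ changes $u_+$ by $\pm ks$. Twists along
the other curves of the decomposition do not change it.
\end{lemma}

\begin{proof}
Put $x=\ell(\alpha)/2$ and $z=\cosh x$. Normalize the holonomy so that
$\alpha$, suitably oriented, is represented by
$G=\operatorname{diag}(e^x,e^{-x})$. For any $U=(U_{ij})\in SL(2,\R)$,
multiplying out gives
\begin{equation}\label{eq:comm}
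\tr[G,U]=2-4\,U_{12}U_{21}\sinh^2x .
\end{equation}

Suppose $k=1$, and let $U$ represent $\beta$. Then $\beta_n$ is
represented by $UG^n$, whose trace is
\[
U_{11}e^{nx}+U_{22}e^{-nx}.
\]
Since $\tr[G,U]=-2\cosh a$, equation \eqref{eq:comm} gives
\[
U_{11}U_{22}=1+U_{12}U_{21}=1+\frac{\cosh^2(a/2)}{\sinh^2x}
=\frac{p(z)}{\sinh^2x}.
\]

Suppose $k=2$. Choose boundary loops with
$\gamma_1\gamma_2\gamma_3\gamma_4=1$ in $\pi_1(W)$, such that
$\alpha=\gamma_1\gamma_2$ and $\beta=\gamma_2\gamma_3$. Let $U$ and $V$
represent $\gamma_2$ and $\gamma_3$. Then $\beta_n$ is represented by
$UG^nVG^{-n}$, whose trace is
\[
U_{21}V_{12}\,e^{2nx}+(U_{11}V_{11}+U_{22}V_{22})+U_{12}V_{21}\,e^{-2nx}.
\]
The two pairs of pants in $W$ have boundary holonomies $G,U^{-1},GU^{-1}$
and $G,V,GV$. Apply \eqref{eq:comm}, \eqref{eq:fricke} and the sign rule to
the first triple. As inverting $U$ does not change $U_{12}U_{21}$, we get
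\begin{align*}
-U_{12}U_{21}\sinh^2x&=z^2+\cosh^2a+\cosh^2b+2z\cosh a\cosh b-1\\
&=\bigl(z+\cosh(a+b)\bigr)\bigl(z+\cosh(a-b)\bigr).
\end{align*}
The second triple gives the same formula for $V$, with $c,d$ in place of
$a,b$. Hence $(U_{21}V_{12})(U_{12}V_{21})=p(z)/\sinh^4x$.

In both cases, then, the trace of $\beta_n$ has the form
\begin{equation}\label{eq:trace}
Ae^{knx}+B+Ce^{-knx},\qquad\text{with}\quad
AC=\frac{p(z)}{\sinh^{2k}x}>0 .
\end{equation}
A geodesic of large trace has length $2\log|\tr|+o(1)$. Therefore
$u_+=2\log|A|$ and $u_-=2\log|C|$, and their sum is $f(\ell(\alpha))$.

Twists along the other curves leave the holonomy of $W$ unchanged up to
conjugacy. A twist of length $s$ along $\alpha$ replaces $U$ by $UG^\tau$
if $k=1$, and $V$ by $G^\tau VG^{-\tau}$ if $k=2$, where
$\tau=\pm s/\ell(\alpha)$. This replaces $n$ by $n+\tau$ in
\eqref{eq:trace}, and so adds $k\tau\ell(\alpha)=\pm ks$ to $u_+$.
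\end{proof}

The next statement, and the idea of its proof, come from
\cite[Sections 3 and 5]{MP}.

\begin{proposition}\label{prop:ratios}
If $M$ and $M'$ put the lengths of curves in the same order, then there is
$\lambda>0$ such that $\ell_{M'}(\alpha)=\lambda\ell_M(\alpha)$ for every
curve $\alpha$.
\end{proposition}

\begin{proof}
Take two curves $\alpha,\alpha'$, with associated integers $k,k'$ and
sequences $\beta_n,\beta'_n$. For positive integers $i,j$, Lemma
\ref{lem:twist} gives
\[
\lim_{n\to+\infty}\frac{\ell(\beta_{jn})}{\ell(\beta'_{in})}
=\frac ji\cdot\frac{k\,\ell(\alpha)}{k'\ell(\alpha')} .
\]
Suppose that $k\ell(\alpha)/(k'\ell(\alpha'))$ takes different values on
$M$ and $M'$, and choose $i/j$ strictly between them. The limit is then
less than $1$ on one surface and greater than $1$ on the other. For large
$n$, the two surfaces order $\beta_{jn}$ and $\beta'_{in}$ differently, a
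contradiction. So all ratios of lengths agree on $M$ and $M'$.
\end{proof}

\section{Surfaces with proportional lengths}\label{sec:prop}

The following proposition takes the place of the appendix of \cite{MP}.
Together with Proposition \ref{prop:ratios}, it proves Theorem
\ref{thm:order}.

\begin{proposition}\label{prop:rigid}
Fix $M\in\T$, and consider the surfaces $M'\in\T$ for which there is
$\lambda>0$ with $\ell_{M'}=\lambda\ell_M$ on all curves. Then
\begin{enumerate}
\item $\lambda=1$,
\item there are finitely many possibilities for the boundary lengths of $M'$,
\item $M'$ is determined by its boundary lengths.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a pants decomposition. Let $\alpha$ be one of its curves, with $W$,
$k$ and $\beta_n$ as in Section \ref{sec:twists}. The subsurface $W$ is
also a piece for each $\beta_n$. When $k=2$, all the $\beta_n$ split the
boundary components of $W$ into the same two pairs, because the Dehn twist
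fixes the boundary. Thus the curves $\beta_n$ share one polynomial $p$ and
one function $f$ on $M$. Likewise they share $\tilde p$ and $\tilde f$ on
$M'$.

Put $t_n=\ell_M(\beta_n)$, so that $t_n\to\infty$. Apply Lemma
\ref{lem:twist} with $\beta_n$ in the role of $\alpha$. The limits $u_\pm$
are limits of linear combinations of lengths of curves, so they are
multiplied by $\lambda$ when we pass from $M$ to $M'$. Adding them, we
obtain
\begin{equation}\label{eq:key}
\tilde f(\lambda t_n)=\lambda f(t_n)\qquad\text{for all }n .
\end{equation}

(1) Take logarithms in \eqref{eq:key}, divide by $t_n$ and let
$n\to\infty$. By \eqref{eq:decay} we get $-\lambda/k=-1/k$, so $\lambda=1$.

(2) Equation \eqref{eq:key} now says that $p$ and $\tilde p$ agree at the
infinitely many points $\cosh(t_n/2)$. Hence $\tilde p=p$. If $k=1$, the
constant term of $p$ gives the boundary length of $W$ on $M'$. If $k=2$,
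the roots of $p$ give the four numbers $|a\pm b|$, $|c\pm d|$ for $M'$, up
to their order. Each boundary length $2a,2b,2c,2d$ is the sum or the
difference of two of these numbers, so it has finitely many possible
values. Since $S$ is not a pair of pants, each of its boundary components
lies in the piece of some curve of the decomposition, and (2) follows.

(3) Take two such surfaces with the same boundary lengths. By (1) they give
the same length to every curve, so they differ only by twists along the
curves of the decomposition. For each of these curves they also have the
same $u_+$. By Lemma \ref{lem:twist}, all the twists are zero.
\end{proof}

\section{Meagreness and total disconnectedness}\label{sec:main}

For distinct curves $\alpha,\beta$, let $\E(\alpha,\beta)\subset\T$ be the
zero set of $\ell(\alpha)-\ell(\beta)$. The set $\E$ is the union of these
countably many closed sets. The next lemma is proved as in
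\cite[Section 4]{MP}.

\begin{lemma}\label{lem:nowhere}
Each $\E(\alpha,\beta)$ is nowhere dense.
\end{lemma}

\begin{proof}
The relative interior of $\T$ is connected and dense, so by analyticity it
suffices to find one surface with $\ell(\alpha)\neq\ell(\beta)$. If
$\alpha$ and $\beta$ are disjoint, their lengths are two different
Fenchel--Nielsen coordinates for a suitable pants decomposition. If they
intersect, make $\alpha$ short; then $\beta$ is long by \eqref{eq:collar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:nowhere}, $\E$ is meagre. Since $\T$ is locally compact
and Hausdorff, Baire's theorem shows that $\T\setminus\E$ is dense.

Let $\mathcal A\subset\T\setminus\E$ be connected. For distinct curves
$\alpha,\beta$, the continuous function $\ell(\alpha)-\ell(\beta)$ has no
zero on $\mathcal A$, so its sign there is constant. All the surfaces in
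$\mathcal A$ therefore put the lengths in the same order. By Theorem
\ref{thm:order}, $\mathcal A$ is finite, and being connected it has at
most one point. In particular, a path which avoids $\E$ is constant.
\end{proof}

\section{Concluding remarks}

\begin{rem}
When the boundary lengths vary, one may wish to count the boundary
geodesics in the spectrum. Theorem \ref{thm:main} remains true. Its second
statement only becomes weaker, and the proof of Lemma \ref{lem:nowhere}
still applies because the boundary lengths are Fenchel--Nielsen
coordinates. The pair of pants must be excluded under either convention,
since its three boundary lengths can move while staying distinct.
\end{rem}

\begin{rem}
Theorem \ref{thm:order} shows that the order of lengths determines the
surface when the boundary lengths are fixed. The proof of Proposition
\ref{prop:rigid} gives the same conclusion for one-holed tori with
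variable boundary. This recovers \cite[Theorem 6.1]{MP}. In general,
finiteness cannot be improved to uniqueness: the appendix of \cite{MP}
gives distinct four-holed spheres on which all curves have the same
lengths. The polynomial $p$ shows where such an ambiguity can enter. With
$h=(a+b+c+d)/2$, it is unchanged by the substitution
$(a,b,c,d)\mapsto(h-a,h-b,h-c,h-d)$, which is the Regge--Okamoto symmetry
\cite{Bo}.
\end{rem}

\end{document}
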